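\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Alph{externaltheorem}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp exponents for the Erd\H{o}s similarity problem in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
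Yip recently proved that for every sequence $a_n\to\infty$ there is a set $S\subset\R$ that contains no affine copy of $\{a_n\}$ and satisfies $|[y,y+1]\setminus S|\to0$ as $|y|\to\infty$. He also observed that this quantity cannot be bounded by a decreasing function $\eta$ with $\sum\eta(a_n)<\infty$. We show that this obstruction gives the correct exponent for a wide class of sequences. If $a_{n+1}/a_n\ge1+n^{-C}$, with no further restriction on the growth of $\{a_n\}$, then $S$ can be chosen to omit only $n^{-1+o(1)}$ of each unit interval at the scale of $a_n$. The key ingredient is a list decoding argument: a sparse random set restricts the surviving affine copies so severely that the location of a point almost determines its index. For lacunary sequences we reach the rate $1/n$. In particular, all affine copies of $\{2^n\}$ can be avoided by omitting only $1/\log_2|y|$ of each interval $[y,y+1]$, which is optimal up to a factor $(\log\log|y|)^{1+o(1)}$.
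\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in combinatorics and analysis is that size forces structure. By the Lebesgue density theorem, for instance, every set of positive measure in $\R$ contains an \emph{affine copy} $x+tA$, with $t\neq0$, of every finite set $A$. Erd\H{o}s \cite{Erdos74} conjectured that no infinite set $A$ shares this property. The conjecture is known for slowly decreasing sequences \cite{Eigen85,Falconer84,Kolountzakis97} and for sums of three infinite sets \cite{Bourgain87}. A proof for geometric progressions was recently announced in \cite{OpenAI26}; see \cite{IY26} for an exposition and \cite{JX26} for an extension. The general case is open, and we refer to \cite{JLM} for a survey.

This paper concerns the \emph{Erd\H{o}s similarity problem in the large}. Here $A=\{a_n\}$ increases to infinity, and one looks for a set $S$ that fills all but $\epsilon$ of every unit interval and contains no affine copy of $A$. Such sets were constructed by Bradford, Kohut, and Mooroogen \cite{BKM23} for arithmetic progressions, by Kolountzakis and Papageorgiou \cite{KP} for separated sequences with $\log a_n=o(n)$, and by Gao, Mooroogen, and Yip \cite{GMY} for sequences whose integer parts have positive upper Banach density. See \cite{BGKMW23,IKMRY} for related results. The existence question was then settled by Yip \cite[Theorem 1.2]{Yip26}.

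\begin{externaltheorem}[Yip]\label{thm:Yip}
Let $A\subset\R$ be unbounded and let $\epsilon\in(0,1)$. There is a closed set $S\subset\R$ that contains no affine copy of $A$, such that $|[y,y+1]\setminus S|$ is at most $\epsilon$ for all $y$ and tends to $0$ as $|y|\to\infty$.
\end{externaltheorem}

Theorem~\ref{thm:Yip} does not say how quickly the holes in $S$ can shrink. To discuss this, we call a non-increasing function $\eta:[0,\infty)\to(0,1)$ a \emph{rate}, and we call a measurable set $S\subset\R$ \emph{$\eta$-large} if
\[
|[y,y+1]\setminus S|\le\eta(|y|)\qquad\text{for all }y\in\R.
\]
A first moment argument limits the possible rates. The following is \cite[Proposition 3.1]{Yip26}, applied to a dilate of the sequence.

\begin{externaltheorem}[Yip]\label{thm:BC}
Let $\{a_n\}$ be an increasing sequence of positive numbers and let $\eta$ be a rate. If $\sum_n\eta(Ba_n)<\infty$ for some $B\geq 1$, then every $\eta$-large set contains an affine copy of $\{a_n\}$.
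\end{externaltheorem}

Thus holes of size $n^{-1-\delta}$ at the scale of $a_n$ never suffice. This bound uses nothing about the sequence beyond its counting function, which suggests the following question.

\begin{question}\label{q:main}
How close to the threshold in Theorem~\ref{thm:BC} can a set be while avoiding every affine copy of $\{a_n\}$?
\end{question}

We say that a sequence of positive numbers $a_n\to\infty$ is \emph{polynomially separated} if it is increasing and there is a constant $C\geq1$ such that
\begin{equation}\label{eq:sep}
a_{n+1}\ge(1+n^{-C})\,a_n\qquad\text{for all sufficiently large }n.
\end{equation}
This places no upper bound on the growth of the sequence and requires no arithmetic structure. It holds for every increasing integer sequence of polynomial growth, for $\{\exp(n^\alpha)\}$ with any $\alpha>0$, and for every lacunary sequence. Our main result answers Question~\ref{q:main} for all such sequences, up to a factor $n^{o(1)}$.

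\begin{thm}\label{thm:main}
Let $\{a_n\}$ be polynomially separated. Let $\eta$ be a rate such that for every $B\ge1$,
\begin{equation}\label{eq:rate}
\eta(Ba_n)\ge\frac{\exp(\sqrt{\log n})}{n}\qquad\text{for all sufficiently large }n.
\end{equation}
Then there is a closed $\eta$-large set $S\subset\R$ such that every affine copy of $\{a_n\}$ has infinitely many points outside $S$.
\end{thm}

Together with Theorem~\ref{thm:BC}, this identifies the critical exponent. Write $N_A(y)=\#\{n:a_n\le y\}$.

\begin{cor}\label{cor:exponent}
Let $A=\{a_n\}$ be polynomially separated, and suppose that $\log N_A(2y)\sim\log N_A(y)$ as $y\to\infty$. For $\beta>0$, let $\eta_\beta(y)=(2+N_A(y))^{-\beta}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\beta<1$, then some closed $\eta_\beta$-large set contains no affine copy of $A$.
\item If $\beta>1$, then every $\eta_\beta$-large set contains an affine copy of $A$.
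\end{enumerate}
\end{cor}

Indeed, the hypothesis on $N_A$ gives $\eta_\beta(Ba_n)=n^{-\beta+o(1)}$ for each fixed $B\ge 1$.

\begin{ex}\label{ex:rates}
Let $\alpha>0$. By Corollary~\ref{cor:exponent}, the critical size of the holes in $[y,y+1]$ is $y^{-1/\alpha+o(1)}$ for $\{n^\alpha\}$, it is $y^{-1+o(1)}$ for the primes, it is $(\log y)^{-1/\alpha+o(1)}$ for $\{\exp(n^\alpha)\}$, and it is $(\log\log y)^{-1+o(1)}$ for $\{2^{2^n}\}$.
\end{ex}

The main difficulty in Theorem~\ref{thm:main} comes from sequences of intermediate growth, such as $a_n=e^{\sqrt n}$. The random construction of Kolountzakis and Papageorgiou takes a union bound over about $a_n^{O(1)}$ affine maps, and so it needs holes of size at least about $(\log a_n)/n$. Yip's construction avoids this union bound by placing a different periodic set near each term of the copy. For this to be possible, the location of the point $x+ta_n$ has to reveal the index $n$. Since $t$ is unknown, the construction can use only a bounded number of terms from each dyadic interval, and it needs holes of size at least about $1/\log a_n$. For $a_n=e^{\sqrt n}$, both methods stop at $n^{-1/2}$.

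Our new idea is to spend an early part of the sequence on making the later indices recognizable. We remove a sparse random set that is periodic in the variable $\log y$ on each dyadic scale. This set is much too small to meet every affine copy. However, we show in Proposition~\ref{prop:list} that the copies it misses are so constrained that \emph{every} unit interval can be reached by only a short list of later indices. We can then afford to place all of the corresponding periodic sets in that interval. The idea of first confining the dilation to a small exceptional set goes back to \cite{Kolountzakis97,GMY}, and our counting argument resembles the proof that random codes are list decodable \cite{ZP81}.

For lacunary sequences the indices are recognizable from the start, and more can be said. In this case we combine Yip's construction with Shepp's solution \cite{Shepp72} of Dvoretzky's random covering problem.

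\begin{thm}\label{thm:lacunary}
Let $\{a_n\}$ be a sequence of positive numbers with $a_{n+1}\ge qa_n$ for some $q>1$ and all $n$. Let $\eta$ be a rate such that
\begin{equation}\label{eq:shepp}
\sum_{n=1}^\infty\frac{1}{n^2}\exp\big(\eta(a_1)+\cdots+\eta(a_n)\big)=\infty.
\end{equation}
Then there is a closed $\eta$-large set $S\subset\R$ such that every affine copy of $\{a_n\}$ has infinitely many points outside $S$.
\end{thm}

Condition \eqref{eq:shepp} holds whenever $\eta(a_n)\ge1/n$ for all large $n$. For the sequence $\{2^n\}$, which was singled out in \cite{GMY}, Theorems~\ref{thm:lacunary} and~\ref{thm:BC} give the following.

\begin{cor}\label{cor:2n}
There is a closed set $S$ that contains no affine copy of $\{2^n\}$ and satisfies
\[
|[y,y+1]\setminus S|\le\frac1{\log_2|y|}\qquad\text{for all }|y|\ge2.
\]
For any $\delta>0$, no such set exists if the right-hand side is replaced for large $|y|$ by $(\log|y|)^{-1}(\log\log|y|)^{-1-\delta}$.
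\end{cor}

We also obtain an explicit rate in Theorem~\ref{thm:Yip} for an arbitrary unbounded set.

\begin{cor}\label{cor:general}
Let $A\subset(0,\infty)$ be unbounded and let $\epsilon\in(0,1)$. Let $J(y)$ be the number of integers $j\ge0$ such that $2^j\le y$ and $A$ meets $[2^j,2^{j+1})$. Let $\eta(y)=\min\{\epsilon,2/J(y)\}$, with $\eta(y)=\epsilon$ when $J(y)=0$. Then some closed $\eta$-large set contains no affine copy of $A$.
\end{cor}

Our results fall short of a complete answer to Question~\ref{q:main} in two respects. We do not know the exact condition on $\eta$ at the critical exponent; for example, we do not know whether holes of size $1/(n\log n)$ suffice for $\{2^n\}$. We also do not know whether the hypothesis \eqref{eq:sep} can be removed. Finally, our constructions rely on the sequence being unbounded, and they do not settle any new case of Erd\H{o}s's original conjecture.

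\medskip

\textbf{Notation.} We write $|E|$ for the Lebesgue measure of a set $E$ and $\#E$ for its cardinality. A unit interval is an interval of length $1$. We write $\T=\R/\Z$. A \emph{random arc} of length $\ell\in(0,1)$ is a set $\alpha+(0,\ell)\subset\T$, where $\alpha$ is uniformly distributed. Logarithms are natural unless a base is indicated.

\medskip

\textbf{Outline of the paper.} In Section~\ref{sec:tools}, we reduce both theorems to a statement about bounded families of affine maps and recall Yip's construction in the form that we need. In Section~\ref{sec:lacunary}, we prove Theorem~\ref{thm:lacunary} and Corollary~\ref{cor:general}. In Section~\ref{sec:main}, we carry out the list decoding argument and prove Theorem~\ref{thm:main}.

\section{Tools for constructing large sets}\label{sec:tools}

Let $A\subset(0,\infty)$ and let $\eta$ be a rate. We say that $U\subset\R$ \emph{blocks} a set $Q\subset\R^2$ if $U$ meets $x+tA$ for every $(x,t)\in Q$. We say that $U\subset(0,\infty)$ is \emph{$\eta$-thin} if
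\[
|U\cap[y-1,y]|\le\eta(y)\qquad\text{for all }y\ge0.
\]
Our first lemma is the gluing argument from \cite{Yip26}.

\begin{lem}\label{lem:glue}
Let $\theta>1$. Suppose that for all $t_0>0$ and $X,R\ge1$, there is a bounded open $\eta$-thin set $U\subset(R,\infty)$ that blocks $[-X,X]\times[t_0,\theta t_0]$. Then there is a closed $\eta$-large set $S$ such that every affine copy of $A$ has infinitely many points outside $S$.
\end{lem}

\begin{proof}
Let $\{k_s\}_{s\geq1}$ be a sequence in which every integer occurs infinitely often. Choose bounded open $\eta$-thin sets $U_1,U_2,\ldots\subset(2,\infty)$ successively, so that $U_s$ blocks $[-s,s]\times[\theta^{k_s},\theta^{k_s+1}]$ and $\inf U_{s+1}>\sup U_s+1$. Put
\[
S=\R\setminus\bigcup_{s=1}^\infty\big(U_s\cup(-U_s)\big).
\]
An interval $[y,y+1]$ meets at most one of the removed sets. If it meets $U_s$, then $y>0$ and $|[y,y+1]\setminus S|\le\eta(y+1)\le\eta(y)$. If it meets $-U_s$, then
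\[
|[y,y+1]\setminus S|=\big|U_s\cap[|y|-1,|y|]\big|\le\eta(|y|).
\]
Hence $S$ is $\eta$-large. When $t>0$, the set $x+tA$ meets infinitely many of the disjoint sets $U_s$. The case $t<0$ follows since $S=-S$.
\end{proof}

The next lemma isolates the mechanism in Yip's proof of Theorem~\ref{thm:Yip}. The identity \eqref{eq:identity}, the random phases, and the use of one point to absorb the exceptional set are all taken from \cite[Section 2.1]{Yip26}. We phrase the conclusion in terms of random covering.

\begin{lem}\label{lem:circle}
Let $b_0<b_1<\cdots<b_m$ be real numbers, let $\ell_1,\ldots,\ell_m\in(0,1)$, and let $P$ be the probability that independent random arcs of these lengths fail to cover $\T$. Let $H$ be a compact interval contained in an open interval $H'$, and let $\gamma>0$. Then there are open sets $V_0\subset H'$ and $V_1,\ldots,V_m\subset\R$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
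\item $|V_0|\le P|H|+\gamma$;
\item $|V_i\cap I|\le(1+\gamma)\ell_i$ for $1\le i\le m$ and every unit interval $I$;
\item if $x+tb_0\in H$, then $x+tb_i\in V_i$ for some $0\le i\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\tau>0$ so large that $\xi_i=\tau/(b_i-b_0)\ge1/\gamma$ for $1\le i\le m$. For all $x$ and $t$, we have
\begin{equation}\label{eq:identity}
\xi_i(x+tb_i)=\xi_i(x+tb_0)+\tau t.
\end{equation}
Let $\alpha_1,\ldots,\alpha_m$ be independent and uniform on $\T$. Let $K$ be the set of $y\in H$ for which the arcs
\[
\alpha_i-\xi_iy+(0,\ell_i),\qquad1\le i\le m,
\]
fail to cover $\T$. For each fixed $y$ these are independent random arcs, so the expectation of $|K|$ is $P|H|$. Fix $\alpha_1,\ldots,\alpha_m$ with $|K|\le P|H|$. By outer regularity, there is an open set $V_0$ with $K\subset V_0\subset H'$ that satisfies (i). For $i\ge1$, put
\[
V_i=\{y\in\R:\xi_iy\in\alpha_i+(0,\ell_i)\pmod1\}.
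\]
This set has period $1/\xi_i$ and density $\ell_i$, so it meets a unit interval in measure at most $(1+1/\xi_i)\ell_i$. This proves (ii).

Finally, suppose that $y=x+tb_0\in H\setminus V_0$. Then $y\notin K$, so $\tau t$ lies in $\alpha_i-\xi_iy+(0,\ell_i)$ modulo $1$ for some $i\geq1$. By \eqref{eq:identity}, this means that $x+tb_i\in V_i$.
\end{proof}

\begin{rem}
Part (iii) requires the $i$th point of the copy to be tested against the $i$th set. Removing all of $V_1,\ldots,V_m$ from a single unit interval may cost as much as $\sum\ell_i$, and this sum must be at least $1$ for $P$ to be smaller than $1$. The lemma is therefore useful only when each unit interval can be reached by few of the indices $i$.
\end{rem}

\section{Avoiding affine copies of lacunary sequences}\label{sec:lacunary}

We use the following theorem from \cite{Shepp72}.

\begin{externaltheorem}[Shepp]\label{thm:Shepp}
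Let $1>\ell_1\ge\ell_2\ge\cdots>0$. Independent random arcs of lengths $\ell_1,\ell_2,\ldots$ cover $\T$ almost surely if and only if $\sum_n n^{-2}\exp(\ell_1+\cdots+\ell_n)=\infty$.
\end{externaltheorem}

Deleting the first $r$ lengths decreases each term of this series by a factor of at most $e^{r}$. Hence the divergence condition passes to every tail of $\{\ell_n\}$.

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
We verify the hypothesis of Lemma~\ref{lem:glue} with $\theta=\sqrt q$. Fix $t_0>0$ and $X,R\ge1$, and put
\[
H_n=[t_0a_n-X,\ \theta t_0a_n+X],\qquad H_n'=(t_0a_n-X-1,\ \theta t_0a_n+X+1).
\]
Then $x+ta_n\in H_n$ for all $(x,t)\in[-X,X]\times[t_0,\theta t_0]$. Since $\theta<q$, we can choose positive integers $n_0$ and $r$ such that the intervals $H_n'$ with $n\ge n_0$ lie in $(R,\infty)$, are at distance more than $1$ from each other, and satisfy $\sup H_n'+1\le a_{n+r}$. Put $\ell_n=\eta(a_{n+r})$. If $[y-1,y]$ meets $H_n'$ for some $n\geq n_0$, then $\eta(y)\ge\ell_n$.

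By \eqref{eq:shepp} and Theorem~\ref{thm:Shepp}, independent random arcs $\alpha_n+(0,\ell_n)$ with $n>n_0$ cover $\T$ almost surely. Whenever they do, compactness shows that the shorter arcs
\[
\alpha_n+\Big(0,\frac{\ell_n}{1+\gamma}\Big),\qquad n_0<n\le N,
\]
cover $\T$ for all sufficiently large $N$ and all sufficiently small $\gamma>0$. We may therefore fix $N$ and $\gamma$ so that the probability $P$ that the shorter arcs fail to cover satisfies $P|H_{n_0}|+\gamma\le\ell_{n_0}$.

Apply Lemma~\ref{lem:circle} to the points $a_{n_0},\ldots,a_N$ and the lengths $\ell_n/(1+\gamma)$, with $H=H_{n_0}$ and $H'=H_{n_0}'$. Index the resulting sets as $V_{n_0},\ldots,V_N$, and put
\[
U=\bigcup_{n=n_0}^N(V_n\cap H_n').
\]
Each $V_n$ meets every unit interval in measure at most $\ell_n$, and a unit interval meets at most one $H_n'$ with $n\geq n_0$. Thus $U$ is $\eta$-thin. It is a bounded open subset of $(R,\infty)$, and it blocks $[-X,X]\times[t_0,\theta t_0]$ by part (iii) of the lemma.
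\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $j_1<j_2<\cdots$ be the integers $j\ge0$ for which $A$ meets $[2^j,2^{j+1})$. Choose $b_n\in A$ in the dyadic interval corresponding to $j_{2n-1}$. Then $b_{n+1}>2b_n$ and $J(b_n)=2n-1$, so $\eta(b_n)\ge1/n$ for all large $n$. Now apply Theorem~\ref{thm:lacunary} to $\{b_n\}$.
\end{proof}

\section{Avoiding affine copies of polynomially separated sequences}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. We first treat the case of slow growth by a direct random construction (Lemma~\ref{lem:slow}). In the remaining case, we establish the list decoding statement (Proposition~\ref{prop:list}) and combine it with Lemma~\ref{lem:circle}.

Throughout, $\{a_n\}$ is a sequence tending to infinity that satisfies \eqref{eq:sep}. We fix $X\ge1$ and write
\[
Q=[-X,X]\times[1,2].
\]
Implied constants may depend on $C$ and $X$. We let $N$ be a sufficiently large integer and set
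\[
k=\Big\lceil\frac{N}{\log^3N}\Big\rceil,\qquad M=\big\lceil\exp(16\log^2N)\big\rceil.
\]
We will repeatedly use that $N/k\ge\frac12\log^3N$, whereas $\log M=O(\log^2N)$.

We call the intervals $[m,m+1)$ with $m\in\Z$ \emph{cells}. A \emph{random comb} $\cH\subset\R$ is obtained by dividing each cell into $k$ equal half-open intervals and selecting one of them uniformly at random, independently for different cells. For a positive integer $\Lambda$, a \emph{$\Lambda$-periodic random comb} is obtained by making these selections in $[0,\Lambda)$ and extending periodically. In either case, a given point belongs to $\cH$ with probability $1/k$. These events are independent for points in distinct cells, or, in the periodic case, in cells that are distinct modulo $\Lambda$.

Let $\cH^+$ be the open set of points at distance less than $1/k$ from $\cH$. Each cell $[m,m+1)$ contributes to $\cH^+$ an interval of length $3/k$ inside $(m-1,m+2)$. Hence, for every bounded interval $I$,
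\begin{equation}\label{eq:comb}
|\cH^+\cap I|\le\frac{3(|I|+4)}{k}.
\end{equation}

The first lemma is a quantitative form of the argument of Kolountzakis and Papageorgiou \cite{KP}.

\begin{lem}\label{lem:slow}
Suppose that $a_{2N}\le M^{C+1}$. Then there is an open set $U\subset(a_N/2,3a_{2N})$ that blocks $Q$ and satisfies $|U\cap I|\le15/k$ for every unit interval $I$.
\end{lem}

\begin{proof}
Put $h=(2N)^{-C}$. For $(x,t)\in Q$, the $N$ points $x+ta_n$ with $N<n\le2N$ lie in $(a_N/2,3a_{2N})$. By \eqref{eq:sep}, they are at distance at least $h$ from each other. If $\cH$ is a random comb, then the probability that none of them lies in $h\cH$ is
\[
(1-1/k)^N\le\exp(-\tfrac12\log^3N).
\]
Choose a finite set $Q_0\subset Q$ such that for every $(x,t)\in Q$, there is $(x',t')\in Q_0$ with
\[
|x-x'|+a_{2N}|t-t'|<h/k.
\]
We can take $\#Q_0=O(a_{2N}k^2h^{-2})=\exp(O(\log^2N))$. By the union bound, there is a choice of $\cH$ such that for every $(x',t')\in Q_0$, some point $x'+t'a_n$ with $N<n\le2N$ lies in $h\cH$. Then $U=h\cH^+\cap(a_N/2,3a_{2N})$ blocks $Q$. The measure bound follows from \eqref{eq:comb}.
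\end{proof}

The next proposition is the key step. It places no upper bound on the terms of the sequence, and the size of the lists is polynomial in $N$, although the number of candidate indices is $M$.

\begin{prop}\label{prop:list}
Suppose that $a_{2N}>M^{C+1}$. Then there is an open set $U_1\subset(a_{2N}/4,8a_{3N})$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every unit interval $I$, we have $|U_1\cap I|=O(1/k)$.
\item Let $Z$ be the set of $(x,t)\in Q$ such that $x+ta_i\notin U_1$ for all $2N<i\le3N$. For $m\in\Z$, let
\[
\cL(m)=\{l\in\Z:M<l\le2M,\ \ x+ta_l\in[m,m+1]\text{ for some }(x,t)\in Z\}.
\]
Then $\#\cL(m)<2N^3$ for every $m\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=(2N,3N]\cap\Z$ and $F'=(M,2M]\cap\Z$. For $i\in F$, let $j(i)$ be the integer $j$ with $2^j\le a_i<2^{j+1}$. Let $\mathcal J=\{j(i):i\in F\}$, so that $\#\mathcal J\le N$. Set
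\[
K=16X+1,\qquad\Lambda=M^3.
\]
Every $j\in\mathcal J$ satisfies $2^j>M^{C+1}/2$. Hence \eqref{eq:sep} gives
\begin{equation}\label{eq:logsep}
2^j\,\big|\log(a_n/a_{n'})\big|\ge\frac{M^{C+1}}{2}\cdot\frac{(2M)^{-C}}{2}>2K
\end{equation}
for all $j\in\mathcal J$ and all distinct $n,n'\in F\cup F'$.

\medskip

\emph{Step 1: Choosing the phases.} For $i,i'\in F$ with $j(i)=j(i')=j$ and for $l,l'\in F'$, put
\[
z(l,i;l',i')=2^j\log\frac{a_i}{a_l}-2^j\log\frac{a_{i'}}{a_{l'}}.
\]
We claim that for each $j\in\mathcal J$, there is $\lambda_j\in[1,2]$ such that each of the numbers $z$ associated with $j$ satisfies
\begin{equation}\label{eq:nowrap}
\dist(\lambda_jz,\Lambda\Z)\le K\quad\Longrightarrow\quad|z|\le K.
\end{equation}
Choose $\lambda_j$ uniformly from $[1,2]$. If $K<|z|\le\Lambda/3$, then $K<\lambda_j|z|<\Lambda-K$, so \eqref{eq:nowrap} holds. If $|z|>\Lambda/3$, then $\lambda_j|z|$ is uniform on an interval of length $|z|$. This interval meets at most $|z|/\Lambda+2$ of the intervals $[n\Lambda-K,n\Lambda+K]$ with $n\in\Z$, so \eqref{eq:nowrap} fails with probability at most
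\[
2K\Big(\frac1\Lambda+\frac2{|z|}\Big)\le\frac{14K}{\Lambda}.
\]
There are at most $N^2M^2$ numbers $z$, and $14KN^2M^2<\Lambda$. This proves the claim. We fix such a choice of the $\lambda_j$ and define
\[
\phi_j(y)=\lambda_j2^j\log y\qquad(y>0).
\]

Call two distinct indices $l,l'\in F'$ \emph{adjacent} if $|z(l,i;l',i')|\le K$ for some $i,i'\in F$ with $j(i)=j(i')$. This relation is symmetric. By \eqref{eq:logsep}, for fixed $l,i,i'$ there is at most one $l'$ with $|z(l,i;l',i')|\le K$. Thus each index is adjacent to at most $N^2$ others. Also by \eqref{eq:logsep}, the inequality $|z(l,i;l,i')|\le K$ forces $i=i'$.

\medskip

\emph{Step 2: The random set.} Let $\cH_j$, for $j\in\mathcal J$, be independent $\Lambda$-periodic random combs. Put $W_j=(2^{j-1},2^{j+3})$ and
\[
U_1=\bigcup_{j\in\mathcal J}\{y\in W_j:\phi_j(y)\in\cH_j^+\}.
\]
This is an open subset of $(a_{2N}/4,8a_{3N})$. On $W_j$ we have $1/8\le\phi_j'\le4$, and a unit interval meets $O(1)$ of the intervals $W_j$. Therefore \eqref{eq:comb} shows that (i) holds for every outcome.

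For $(x,t)\in Q$ and $i\in F$, the point $x+ta_i$ lies in $W_{j(i)}$. Consequently,
\begin{equation}\label{eq:survive}
\phi_{j(i)}(x+ta_i)\notin\cH_{j(i)}^+\qquad\text{for all }(x,t)\in Z\text{ and }i\in F.
\end{equation}

\medskip

\emph{Step 3: Discretization.} Suppose that $(x,t)\in Q$ and $x+ta_l\in[m,m+1]$ for some $l\in F'$ and $m\in\Z$. Put $u=x+ta_l-m$ and $s=m/a_l$. Then $(x,u,s)$ belongs to the box
\[
\Pi=[-X,X]\times[0,1]\times[1/2,3].
\]
For $i\in F$, we have
\[
x+ta_i=m\,\frac{a_i}{a_l}\,(1+w_{l,i}),\qquad\text{where}\quad w_{l,i}=w_{l,i}(x,u,s)=\frac{x(1-a_i/a_l)+u\,a_i/a_l}{sa_i}.
\]
Writing $j=j(i)$ and $e_{l,i}=\lambda_j2^j\log(1+w_{l,i})$, we obtain
\begin{equation}\label{eq:split}
\phi_j(x+ta_i)=\phi_j(m)+\lambda_j2^j\log\frac{a_i}{a_l}+e_{l,i}(x,u,s).
\end{equation}
The point of this decomposition is that the first term on the right is the same for all $l$, and the last term varies slowly. Indeed, the numerator of $w_{l,i}$ is a convex combination of $x$ and $u$. Hence on $\Pi$ we have $|w_{l,i}|\le2X/a_i\le1/2$, and the partial derivatives of $w_{l,i}$ are at most $4X/a_i$ in absolute value. Since $\lambda_j2^j\le2a_i$, it follows that
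\begin{equation}\label{eq:ebound}
|e_{l,i}|\le8X\qquad\text{on }\Pi,
\end{equation}
and that the partial derivatives of $e_{l,i}$ are at most $16X$ in absolute value. We can therefore choose a set $\Pi_0\subset\Pi$ with $\#\Pi_0=O(k^3)$ such that for every $\pi\in\Pi$, there is $\pi'\in\Pi_0$ with
\begin{equation}\label{eq:net}
|e_{l,i}(\pi)-e_{l,i}(\pi')|\le\frac1{4k}\qquad\text{for all }l\in F'\text{ and }i\in F.
\end{equation}

Define a \emph{configuration} to consist of the following data:
\begin{itemize}
\item a number $\sigma_j\in\frac1{2k}\Z\cap[0,\Lambda)$ for each $j\in\mathcal J$;
\item a set $L\subset F'$ of $N$ pairwise non-adjacent indices;
\item a point $\pi_l\in\Pi_0$ for each $l\in L$.
\end{itemize}
The number of configurations is at most
\begin{equation}\label{eq:count}
(2k\Lambda)^N(M\cdot\#\Pi_0)^N=\exp\big(O(N\log^2N)\big).
\end{equation}
To a configuration we attach the $N^2$ numbers
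\[
p_{l,i}=\sigma_{j(i)}+\lambda_{j(i)}2^{j(i)}\log\frac{a_i}{a_l}+e_{l,i}(\pi_l),\qquad l\in L,\ i\in F.
\]
These do not depend on the combs. We say that the configuration \emph{survives} if $p_{l,i}\notin\cH_{j(i)}$ for all $l\in L$ and $i\in F$.

We claim that if (ii) fails, then some configuration survives. Suppose that $\#\cL(m)\ge2N^3\ge N(N^2+1)$. By Step 1, we can greedily select a set $L\subset\cL(m)$ of $N$ pairwise non-adjacent indices. For each $l\in L$, choose $(x_l,t_l)\in Z$ with $x_l+t_la_l\in[m,m+1]$. Let $\pi_l\in\Pi_0$ approximate the corresponding point $(x,u,s)$ as in \eqref{eq:net}. For each $j\in\mathcal J$, choose $\sigma_j$ within $1/(4k)$ of $\phi_j(m)$ modulo $\Lambda$. By \eqref{eq:split}, the number $p_{l,i}$ is within $1/(2k)$ of $\phi_{j(i)}(x_l+t_la_i)$ modulo $\Lambda$. By \eqref{eq:survive} and the periodicity of $\cH_{j(i)}$, we conclude that $p_{l,i}\notin\cH_{j(i)}$. This proves the claim.

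\medskip

\emph{Step 4: The union bound.} Fix a configuration. Suppose that $j(i)=j(i')=j$, and that $p_{l,i}$ and $p_{l',i'}$ lie in the same cell modulo $\Lambda$. By \eqref{eq:ebound},
\[
\dist\big(\lambda_jz(l,i;l',i'),\Lambda\Z\big)\le1+16X=K.
\]
Then \eqref{eq:nowrap} gives $|z(l,i;l',i')|\le K$. Since the indices in $L$ are pairwise non-adjacent, we have $l=l'$, and hence $i=i'$ by Step 1.

The $N^2$ events $p_{l,i}\notin\cH_{j(i)}$ are therefore independent, and the configuration survives with probability
\[
(1-1/k)^{N^2}\le\exp(-\tfrac12N\log^3N).
\]
By \eqref{eq:count}, with positive probability no configuration survives. For such an outcome, (ii) holds.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypothesis of Lemma~\ref{lem:glue} with $\theta=2$. Conditions \eqref{eq:sep} and \eqref{eq:rate} are preserved when $a_n$ is replaced by $t_0a_n$, so we may assume that $t_0=1$. Given $X,R\ge1$, we must find a bounded open $\eta$-thin subset of $(R,\infty)$ that blocks $Q$.

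Fix $n_0$ with $a_{n_0}-X-1>R$, and put
\[
H=[a_{n_0}-X,\ 2a_{n_0}+X],\qquad H'=(a_{n_0}-X-1,\ 2a_{n_0}+X+1),\qquad\gamma=\tfrac16\eta(2a_{n_0}+X+2).
\]
We now take $N$ sufficiently large in terms of all of these data. In particular, $N>n_0$ and $a_N/4>R$. Applying \eqref{eq:rate} with $B=9$, we obtain
\begin{align}
\eta(y)&\ge\frac{\exp(\sqrt{\log N})}{3N}&&\text{for }0\le y\le9a_{3N},\label{eq:budget1}\\
\eta(y)&\ge\frac{\exp(\sqrt{\log M})}{2M}\ge\frac{N^4}{2M}&&\text{for }0\le y\le9a_{2M}.\label{eq:budget2}
\end{align}
Note that $1/k\le N^{-1}\log^3N$ is negligible compared with the right-hand side of \eqref{eq:budget1}. If $a_{2N}\le M^{C+1}$, it follows that the set from Lemma~\ref{lem:slow} is $\eta$-thin, and we are done.

Suppose instead that $a_{2N}>M^{C+1}$. Let $U_1$, $Z$, and $\cL(m)$ be as in Proposition~\ref{prop:list}. By \eqref{eq:budget1}, the set $U_1$ is $(\eta/3)$-thin, and by definition it blocks $Q\setminus Z$. It remains to block $Z$.

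Put $\ell=M^{-1}\log^2M$, and let $P$ be the probability that $M$ independent random arcs of length $\ell$ fail to cover $\T$. Divide $\T$ into $\lceil2/\ell\rceil$ equal closed arcs. A random arc of length $\ell$ contains a given one of them with probability at least $\ell/2$, so
\[
P\le\lceil2/\ell\rceil\,e^{-M\ell/2}\le2M\exp(-\tfrac12\log^2M).
\]
In particular, $P|H|\le\gamma$ when $N$ is large. Apply Lemma~\ref{lem:circle} with $b_0=a_{n_0}$, with the points $a_l$ for $M<l\le2M$, and with all lengths equal to $\ell$. We obtain open sets $V_0\subset H'$ and $V_l\subset\R$, for $M<l\le2M$, such that $|V_0|\le2\gamma$ and $|V_l\cap I|\le2\ell$ for every unit interval $I$. By the choice of $\gamma$, the set $V_0$ is $(\eta/3)$-thin.

Near each integer $m$, we remove only those sets $V_l$ whose index appears on the list $\cL(m)$. That is, we put
\[
U_2=\bigcup_{m\in\Z}\ \bigcup_{l\in\cL(m)}\big(V_l\cap(m-1,m+2)\big).
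\]
The list $\cL(m)$ is empty unless $a_M-X-1\le m\le2a_{2M}+X$, so $U_2$ is an open subset of $(a_M/2,3a_{2M})$. A unit interval $I$ meets at most five of the intervals $(m-1,m+2)$. Hence
\[
|U_2\cap I|\le5\cdot2N^3\cdot2\ell=O\Big(\frac{N^3\log^4N}{M}\Big),
\]
and \eqref{eq:budget2} shows that $U_2$ is $(\eta/3)$-thin.

The set $U=V_0\cup U_1\cup U_2$ is therefore a bounded open $\eta$-thin subset of $(R,\infty)$. Let $(x,t)\in Z$. Since $x+ta_{n_0}\in H$, Lemma~\ref{lem:circle} shows that either $x+ta_{n_0}\in V_0$, or $x+ta_l\in V_l$ for some $M<l\le2M$. In the second case, put $m=\lfloor x+ta_l\rfloor$. Then $l\in\cL(m)$ because $(x,t)\in Z$, and so $x+ta_l\in U_2$. Thus $U$ blocks both $Z$ and $Q\setminus Z$, which completes the proof.
\end{proof}

\end{document}
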